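\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\Hi}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\bio}[2]{\{#1,\,#2\}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\avg}{avg}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Sharp bounds for biorthogonal systems]
{Sharp bounds for biorthogonal systems\\ with weakly null functionals}
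\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46B15, 46B20, 46B25}

\begin{abstract}
Let $\e_n\geq0$. Every separable Banach space containing $\ell_1$ has a
fundamental total $wc_0^*$-stable biorthogonal system with
$\|x_n\|\,\|x_n^*\|\leq1+\e_n$ if and only if $\sum\e_n=\infty$.
Every separable Banach space whose dual fails the Schur property has a
fundamental total $wc_0^*$-biorthogonal system with the same bounds if and
only if $\liminf\e_n>0$. In both cases the functionals can be chosen to span
a norming subspace. If the functionals must stay close to a given copy of
$\ell_2$, the optimal bound is $\sqrt2+\e$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A separable Banach space need not have a basis, but it always has a
fundamental total biorthogonal system $\bio{x_n}{x_n^*}$, by a theorem of
Markushevich~\cite{M}. A natural measure of the quality of such a system is
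the size of the products $\|x_n\|\,\|x_n^*\|$. Ovsepian and
Pe\l czy\'nski~\cite{OP} made these products bounded, and
Pe\l czy\'nski~\cite{P2} made them at most $1+\e$. Vershynin~\cite{V}
obtained the bounds $1+\e_n$ whenever $\sum\e_n^2=\infty$; see~\cite{T} for
recent work in this direction. These results impose no condition on the
behavior of the functionals in the weak topology.

Dilworth, Girardi and Johnson~\cite{DGJ} found that this behavior detects the
geometry of a separable space $\X$. They proved that $\X^*$ fails the Schur
property exactly when $\X$ has a bounded fundamental total system with weakly
null functionals (a $wc_0^*$-system). They also proved that $\X$ contains
$\ell_1$ exactly when there is such a system whose functionals have weakly
null extensions to every superspace (a $wc_0^*$-stable system). Their bounds
are $2(1+\sqrt2)^2+\e$ in the first theorem and $1+\sqrt2+\e$ in the second,
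where the span of the functionals is only $(2+\e)$-norming. Coco~\cite{C}
used their method to characterize further properties. We know of no later
improvement of these bounds.

This paper determines the best bounds in both theorems. Each constant can be
lowered to $1+\e$, with functionals that span a norming subspace, and neither
can be lowered to $1$. Between $1$ and $1+\e$ the two theorems behave
differently. Theorem~\ref{t:sch} shows that in the first the products cannot
in general approach $1$, even along a subsequence. Theorem~\ref{t:elle} shows
that in the second they can, and that the admissible bounds $1+\e_n$ are
precisely those with $\sum\e_n=\infty$. Thus, for spaces containing $\ell_1$,
stability can be had under a weaker condition than Vershynin's.

The stable systems of~\cite{DGJ} have their functionals near a prescribed
copy of $\ell_2$ in $\X^*$, and it is shown there that the best bound under
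this constraint lies between $1.02$ and $1+\sqrt2$. In
Section~\ref{S:hilbert} we show that it equals $\sqrt2$. For
Theorem~\ref{t:elle} we therefore replace the prescribed copy of $\ell_2$ by
a single weakly compact subset of $\X^*$ which carries almost isometric
copies of $\ell_1^n$ of every dimension and accuracy.

\section{NOTATION and TERMINOLOGY}

Banach spaces are real, and $\X$ is infinite-dimensional. We write $B(\X)$
and $S(\X)$ for the closed unit ball and the unit sphere, $[\,\cdot\,]$ for
closed linear span, and $d(\cdot,\cdot)$ for distance in norm. The
annihilator of $E\subset\X$ is $E^\perp$, and the preannihilator of
$F\subset\X^*$ is $F^\top$. A subspace $\Z$ of $\X^*$ \textit{norms} $\X$ if
$\|x\|=\sup\{z^*(x):z^*\in B(\Z)\}$ for all $x\in\X$. A separable space is
normed by some separable subspace of its dual. A space has the \textit{Schur
property} if its weakly null sequences are norm null. Finite sets carry the
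uniform probability measure, $\avg$ denotes the corresponding average, and
$L_p^n=L_p(\{1,\dots,n\})$. Unit vectors in sequence spaces are denoted by
$\delta_i$.

A system $\bio{x_n}{x_n^*}$ in $\X\times\X^*$ is \textit{biorthogonal} if
$x_n^*(x_m)=\delta_{nm}$. Following~\cite{DGJ}, we call a biorthogonal system
\begin{enumerate}
\item \textit{fundamental} if $[x_n]=\X$, and \textit{total} if
$[x_n^*]^\top=\{0\}$;
\item \textit{bounded} if both sequences are bounded, and
\textit{$M$-bounded} if in addition $\|x_n\|\,\|x_n^*\|\leq M$ for all $n$;
\item a \textit{$wc_0^*$-biorthogonal system} if $\{x_n^*\}$ is weakly null
and semi-normalized, that is, bounded and bounded away from zero;
\item \textit{$wc_0^*$-stable} if for every isomorphic embedding
$T\colon\X\to\Y$ there is a semi-normalized weakly null sequence $\{y_n^*\}$
in $\Y^*$ with $T^*y_n^*=x_n^*$.
\end{enumerate}
The functionals of a bounded fundamental system are always semi-normalized
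and weak$^*$-null.

We use Helly's theorem in the following form. If $Y\subset\X^*$ is a
finite-dimensional subspace, $\lambda\in Y^*$ and $\delta>0$, then $\lambda$
is evaluation at some $x\in\X$ with $\|x\|\leq(1+\delta)\|\lambda\|$.
Numbered results of~\cite{DGJ} are quoted from the arXiv version.

\section{THE SHARP BOUNDS AND THE TWO OBSTRUCTIONS}

Here are the main results.

\begin{theorem}\label{t:sch}
For a sequence $\e_n\geq0$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\liminf\e_n>0$.
\item[\rm(b)] Every separable $\X$ whose dual fails the Schur property has a
bounded fundamental total $wc_0^*$-biorthogonal system with
$\|x_n\|\,\|x_n^*\|\leq1+\e_n$ for all $n$.
\end{enumerate}
Under {\rm(a)}, $[x_n^*]$ can be made to contain any given separable subspace
$\Z$ of $\X^*$, and hence to norm $\X$. On the other hand, there is a
separable space, whose dual fails the Schur property, in which every total
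$wc_0^*$-biorthogonal system satisfies $\liminf\|x_n\|\,\|x_n^*\|>1$.
\end{theorem}

\begin{theorem}\label{t:elle}
For a sequence $\e_n\geq0$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\sum\e_n=\infty$.
\item[\rm(b)] Every separable $\X$ containing an isomorphic copy of $\ell_1$
has a bounded fundamental total $wc_0^*$-stable biorthogonal system with
$\|x_n\|\,\|x_n^*\|\leq1+\e_n$ for all $n$.
\end{enumerate}
Under {\rm(a)}, $[x_n^*]$ can be made to contain any given separable subspace
$\Z$ of $\X^*$, and hence to norm $\X$. On the other hand, every fundamental
$wc_0^*$-biorthogonal system in $\ell_1\oplus_1c_0$ satisfies
$\sum(\|x_n\|\,\|x_n^*\|-1)=\infty$.
\end{theorem}

This section proves the last assertion of each theorem, and with it the
implication from (b) to (a). The constructions are in
Section~\ref{S:construct}.

\begin{proof}[Proof of {\rm(b)} implies {\rm(a)} in Theorem~\ref{t:elle}]
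Take a fundamental $wc_0^*$-biorthogonal system in $\ell_1\oplus_1c_0$,
scaled so that $\|x_n^*\|=1$ and $\|x_n\|=1+d_n$. Write $x_n=(u_n,v_n)$ and
$x_n^*=(f_n,h_n)$. Since $\{h_n\}$ is weakly null in $\ell_1$, it is norm
null. Also
\[
1\leq\|u_n\|+\|h_n\|\,\|v_n\|=1+d_n-(1-\|h_n\|)\|v_n\|,
\]
so $\|v_n\|\leq2d_n$ for large $n$. If $\sum d_n<\infty$, then
$x\mapsto\sum x_n^*(x)v_n$ is a compact operator. It agrees with the
projection onto $c_0$ at each $x_n$, and hence everywhere, which is absurd.
\end{proof}

The example for Theorem~\ref{t:sch} rests on an odd map that records sign
alternations, a device familiar from Ky Fan's combinatorial lemma~\cite{F}.

\begin{lemma}\label{l:psi}
There is an odd $1$-Lipschitz map $\Psi\colon B(\ell_2)\to B(c_0)$ with
relatively compact range such that, for every $c>0$,
\[
\inf\{\|\Psi(u)\|:u\in B(\ell_2),\ \|u\|_\infty\geq c\}>0 .
\]
\end{lemma}

\begin{proof}
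For $u\in B(\ell_2)$ put
\[
\alpha_k(u)=\sup_{i_1<\dots<i_k}\ \min_{j\leq k}\,(-1)^ju(i_j),\qquad
\beta_k(u)=\max\{\alpha_k(u),\alpha_k(-u)\}.
\]
Each $\alpha_k$ is $1$-Lipschitz, $0\leq\alpha_k\leq k^{-1/2}$, and
$\beta_1(u)=\|u\|_\infty$.

Suppose that $0<t<\min\{\alpha_k(u),\alpha_k(-u)\}$. List in order the
coordinates with $|u(i)|>t$, and group them into maximal runs of constant
sign. Both alternating patterns of length $k$ occur in the list, and one of
them begins with the sign opposite to that of the first run. So there are at
least $k+1$ runs, and $\beta_{k+1}(u)\geq t$. It follows that
$|\alpha_k(u)-\alpha_k(-u)|\geq\beta_k(u)-\beta_{k+1}(u)$, and therefore
\[
\sum_{k<l}|\alpha_k(u)-\alpha_k(-u)|\geq\|u\|_\infty-l^{-1/2}
\qquad(l\geq2).
\]
Thus $\Psi(u)=\bigl(2^{-k}(\alpha_k(u)-\alpha_k(-u))\bigr)_{k\geq1}$ has the
required properties.
\end{proof}

\begin{proof}[Proof of {\rm(b)} implies {\rm(a)} in Theorem~\ref{t:sch}]
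Let $\W$ be $\ell_2\times c_0$ with unit ball the closed convex hull of
\[
\{(u,\Psi(u)):u\in B(\ell_2)\}\cup\{(0,v):v\in B(c_0)\}.
\]
This hull is bounded and symmetric, and it contains
$\frac12B(\ell_2)\times\{0\}$ and $\{0\}\times B(c_0)$. So it defines an
equivalent norm. We have $\W^*=\ell_2\times\ell_1$ and
$\|(f,0)\|_{\W^*}=\|f\|_2$. Moreover,
\begin{equation}\label{e:expose}
\|v-\Psi(g)\|^2\leq4\,(1-\langle g,u\rangle)
\qquad\text{for }g\in S(\ell_2),\ (u,v)\in B(\W).
\end{equation}
Indeed, for fixed $g$ the inequality defines a closed convex set of pairs
$(u,v)$, and this set contains both kinds of generators.

Let $p_k=1+1/k$ and $q_k=k+1$, and put
\[
\Y=(\W\oplus\ell_{q_1}\oplus\ell_{q_2}\oplus\cdots)_{c_0},\qquad
\Y^*=(\W^*\oplus\ell_{p_1}\oplus\ell_{p_2}\oplus\cdots)_{\ell_1}.
\]
The elements of $\Y^*$ of the form $((f,h),f/2,f/4,\dots)$ make up a
weak$^*$-closed subspace $\G$. Let $\X=\Y/\G^\top$, with quotient map $\pi$.
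Then $\X$ is separable, and $\X^*=\G$ is the space of pairs $(f,h)$ for which
\[
\|(f,h)\|=\|(f,h)\|_{\W^*}+\sum_{k\geq1}2^{-k}\|f\|_{p_k}<\infty .
\]
The functionals $(\delta_n,0)$ have norm $2$. They are weakly null, because
they are weakly null in each summand and have uniformly small tails. So
$\X^*$ fails the Schur property.

Suppose that a total $wc_0^*$-biorthogonal system in $\X$ has
$\liminf\|x_n\|\,\|x_n^*\|=1$. Scale it so that $x_n^*=(f_n,h_n)$ has norm
one. From now on $n$ runs through a subsequence along which $\|x_n\|\to1$.
Weak nullness gives $\|h_n\|_1\to0$ and $f_n\to0$ coordinatewise. Note that
$\|f_n\|_2\leq1$ and $\|f_n\|_{p_k}\leq2^k$.

We claim that $\liminf\|f_n\|_\infty>0$. Otherwise, along a subsequence,
\[
\|f_n\|_{p_k}^{p_k}\leq
\|f_n\|_\infty^{p_k-p_{k+1}}\|f_n\|_{p_{k+1}}^{p_{k+1}}\longrightarrow0
\qquad\text{for each }k.
\]
Then every component of $x_n^*$ in the $\ell_1$-sum $\Y^*$ tends to zero in
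norm. A gliding hump argument gives a subsequence equivalent to the unit
vector basis of $\ell_1$, which is impossible. So we may assume that
$\|f_n\|_\infty\geq c>0$.

Choose $y_n=((u_n,v_n),u_n^1,u_n^2,\dots)\in B(\Y)$ with
$\|\pi y_n-x_n\|\to0$. Since $x_n^*(y_n)\to1$ and $h_n\to0$,
\[
\bigl(\|f_n\|_2-\langle f_n,u_n\rangle\bigr)
+\sum_{k\geq1}2^{-k}\bigl(\|f_n\|_{p_k}-\langle f_n,u_n^k\rangle\bigr)
\longrightarrow0 .
\]
Each term is nonnegative, so each tends to zero. Put $g_n=f_n/\|f_n\|_2$. By
uniform convexity,
\[
\|u_n-g_n\|_2\to0,\qquad
\bigl\|u_n^k-(\sign f_n)\,(|f_n|/\|f_n\|_{p_k})^{p_k-1}\bigr\|_{q_k}\to0 .
\]
Thus $\{u_n\}$ and each $\{u_n^k\}_n$ are coordinatewise null, and so weakly
null. By \eqref{e:expose}, $\|v_n-\Psi(g_n)\|\to0$. As
$\|g_n\|_\infty\geq c$, Lemma~\ref{l:psi} gives a subsequence along which
$v_n\to v\neq0$. Along it, $x_n$ converges weakly to
$x=\pi((0,v),0,0,\dots)$. Now $x\neq0$, since $(0,h)\in\X^*$ for every
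$h\in\ell_1$. But $x_m^*(x)=\lim_nx_m^*(x_n)=0$ for every index $m$ of the
original system. This contradicts totality.
\end{proof}

We shall recognize weak nullness and stability by the next lemma. Its second
part is a variant of \cite[Lemma~8]{DGJ}.

\begin{lemma}\label{l:stable}
Let $\bio{x_n}{x_n^*}$ be a biorthogonal system with $\{x_n^*\}$
semi-normalized and weak$^*$-null. Let $K\subset\X^*$ be weakly compact, and
suppose that $d(x_n^*,K)\to0$. Then $\{x_n^*\}$ is weakly null. If moreover
$K\subset JA(B(\Hi))$ for a Hilbert space $\Hi$, a probability measure $\mu$
and operators $A\colon\Hi\to L_1(\mu)$ and $J\colon L_1(\mu)\to\X^*$, then
the system is $wc_0^*$-stable.
\end{lemma}

\begin{proof}
The sequence $\{x_n^*\}$ is relatively weakly compact and its only possible
weak cluster point is $0$. This proves the first assertion.

For the second, write $x_n^*=JAh_n+v_n^*$, where $\|v_n^*\|\to0$ and
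$h_n\in B(\Hi)$ is orthogonal to $\ker JA$. Any weak cluster point of
$\{h_n\}$ both belongs to $\ker JA$ and is orthogonal to it, so $\{h_n\}$ is
weakly null. Let $T\colon\X\to\Y$ be an isomorphic embedding. As
$L_\infty(\mu)$ is injective, there is an operator
$R\colon\Y\to L_\infty(\mu)$ with $RT=J^*|_\X$. Then
$\wt J=R^*|_{L_1(\mu)}$ satisfies $T^*\wt J=J$. By the Hahn--Banach theorem,
$v_n^*=T^*w_n^*$ with $\|w_n^*\|\to0$. The functionals
$y_n^*=\wt JAh_n+w_n^*$ are weakly null, and $T^*y_n^*=x_n^*$. They are
semi-normalized because $\|x_n^*\|\leq\|T\|\,\|y_n^*\|$.
\end{proof}

\section{BUILDING THE SYSTEMS FROM FINITE BLOCKS}\label{S:construct}

All our systems are assembled in the same way from finite pieces.

\begin{definition}
Let $E\subset\X$ and $F\subset\X^*$ be finite-dimensional subspaces. An
\textit{$(E,F)$-block} is a finite biorthogonal system in
$F^\top\times E^\perp$.
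\end{definition}

If some combination of the vectors of a block is small, then adding a little
of a vector $y$ to each of them brings $y$ close to their span. This is the
perturbation of Davis and Johnson~\cite{DJ}, used also in
\cite[Theorem~17]{DGJ}. We apply it alternately in $\X$ and in $\X^*$.

\begin{proposition}\label{p:glue}
Let $\X$ be separable and let $\Z\subset\G$ be closed subspaces of $\X^*$,
with $\Z$ separable. Let $K\subset\X^*$, $M\geq1$ and $\tau_n\geq0$. Suppose
that the following holds for all finite-dimensional $E\subset\X$ and
$F\subset\G$, all $m\geq0$ and all $\gamma>0$, where
$t_n=\min\{\tau_n,\gamma\}$. There are an $(E,F)$-block
$\bio{z_n}{z_n^*}_{n=m+1}^{m'}$ and scalars $c_n$ such that
\begin{gather}
\|z_n\|\leq M+t_n,\quad\|z_n^*\|\leq1+t_n,\quad z_n^*\in\G,\quad
d(z_n^*,K)\leq\gamma,\label{e:size}\\
\Bigl\|\sum c_nz_n\Bigr\|<\gamma\sum|c_n|t_n .\label{e:vec}
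\end{gather}
There are also a block and scalars, possibly different, that satisfy
\eqref{e:size} and
\begin{equation}\label{e:fun}
\Bigl\|\sum c_nz_n^*\Bigr\|<\gamma\sum|c_n|t_n .
\end{equation}
Let $0<\eta\leq1$. Then any biorthogonal system
$\bio{x_n}{x_n^*}_{n\leq m_0}$ in $\X\times\G$, possibly empty, extends to a
bounded fundamental biorthogonal system with $\Z\subset[x_n^*]\subset\G$ and
$d(x_n^*,K)\to0$, such that
\[
\|x_n\|\leq M+2\tau_n,\quad\|x_n^*\|\leq1+2\tau_n,\quad
d(x_n^*,K)\leq\eta\qquad(n>m_0).
\]
\end{proposition}

\begin{proof}
Choose dense sequences $\{a_k\}$ in $\X$ and $\{b_k^*\}$ in $\Z$ in which
every term is repeated infinitely often. At each step, $m$ denotes the number
of pairs already chosen, and
\[
E=[x_1,\dots,x_m,a_k],\qquad F=[x_1^*,\dots,x_m^*,b_k^*].
\]

At step $2k-1$ put $y=a_k-\sum_{n\leq m}x_n^*(a_k)x_n$, $L=1+\|y\|$ and
$\gamma=\eta/(2kL)$. Take a block satisfying \eqref{e:size} and
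\eqref{e:vec}, and set
\[
x_n=z_n+(\sign c_n)\,t_n\,y/L,\qquad x_n^*=z_n^*\qquad(m<n\leq m').
\]
The vector $y$ lies in $E$ and is annihilated by $x_1^*,\dots,x_m^*$, so the
enlarged system is biorthogonal. Since
\[
\sum_{n=m+1}^{m'}c_nx_n=\sum c_nz_n+\Bigl(\sum|c_n|t_n\Bigr)\frac yL,
\]
the distance from $y$, and hence from $a_k$, to $[x_n]_{n\leq m'}$ is less
than $L\gamma\leq1/k$.

At step $2k$ put $y^*=b_k^*-\sum_{n\leq m}b_k^*(x_n)x_n^*$, $L=1+\|y^*\|$ and
$\gamma=\eta/(2kL)$. Take a block satisfying \eqref{e:size} and
\eqref{e:fun}, and set $x_n=z_n$ and
$x_n^*=z_n^*+(\sign c_n)\,t_n\,y^*/L$. In the same way the system remains
biorthogonal, and $d(b_k^*,[x_n^*]_{n\leq m'})<1/k$.

The pairs added at these two steps satisfy $\|x_n\|\leq M+2t_n$,
$\|x_n^*\|\leq1+2t_n$, $x_n^*\in\G$ and $d(x_n^*,K)\leq\eta/k$. All the
conclusions follow.
\end{proof}

Exact annihilation of $E$ and $F$ can be arranged by a small perturbation.

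\begin{lemma}\label{l:corr}
Let $\G\subset\X^*$ be a subspace, let $E\subset\X$ and $F\subset\X^*$ be
finite-dimensional, and fix $N$. For each $k$ let
$\bio{u_{j,k}}{u_{j,k}^*}_{j=1}^N$ be a biorthogonal system in $\X\times\G$.
Suppose that these vectors and functionals are uniformly bounded, and that
$u_{j,k}\to0$ pointwise on $F$ and $u_{j,k}^*\to0$ pointwise on $E$ as
$k\to\infty$. Then for large $k$ there are $(E,F)$-blocks
$\bio{z_{j,k}}{z_{j,k}^*}_{j=1}^N$ in $\X\times\G$ with
$\|z_{j,k}-u_{j,k}\|\to0$ and $\|z_{j,k}^*-u_{j,k}^*\|\to0$.
\end{lemma}

\begin{proof}
The restriction maps $\X\to F^*$ and $\G\to E^*$ have finite rank, so they
have bounded right inverses on their ranges. Hence perturbations tending to
zero move the vectors into $F^\top$ and the functionals into
$\G\cap E^\perp$. The $N\times N$ matrices of pairings then tend to the
identity. Apply their inverses to the functionals.
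\end{proof}

We turn to spaces containing $\ell_1$. The next proposition supplies the set
$K$. The point is that the operator $J$ does not depend on $n$, although the
distortion of $V_n$ tends to $1$. The proof minimizes the diameter of
averages of weak$^*$-open sets. The use of such averages in connection with
$\ell_1$ goes back to Bourgain; see~\cite{GGMS}.

\begin{proposition}\label{p:L1}
Let $\X$ be separable and contain $\ell_1$ isomorphically. There are a
probability measure $\mu$ and operators $J\colon L_1(\mu)\to\X^*$ and
$V_n\colon L_1^n\to\X^*$ such that, for all $n$ and all $f\in L_1^n$,
\[
(1-1/n)\|f\|_1\leq\|V_nf\|\leq\|f\|_1,\qquad
V_n(B(L_2^n))\subset J(B(L_2(\mu))).
\]
\end{proposition}

\begin{proof}
Let $\{e_i\}\subset B(\X)$ be equivalent to the unit vector basis of
$\ell_1$, and put $q(x^*)=(x^*(e_i))_i$. By the Hahn--Banach theorem, $q$
maps some weak$^*$-compact set onto $\{-1,1\}^{\mathbb N}$. By Zorn's lemma
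there is a minimal such set $A$. Fix a metric for the weak$^*$ topology of
$A$. If $U\subset A$ is nonempty and open, then $q(U)$ contains the nonempty
open set $\{-1,1\}^{\mathbb N}\setminus q(A\setminus U)$. Hence $e_i$ takes
both values $\pm1$ on $U$ for all large $i$.

By a \textit{family} we mean a finite indexed collection
$\U=(U_s)_{s\in I}$ of nonempty open subsets of $A$, which may overlap. Put
\[
\rho(\U)=\tfrac12\sup_{x\in B(\X)}\ \avg_{s\in I}\ \osc(x,U_s),
\]
where $\osc(x,U)=\sup_Ux-\inf_Ux$. By the previous paragraph,
$1\leq\rho(\U)<\infty$. A \textit{refinement} of $\U$ is a family
$(U_{s,t})_{(s,t)\in I\times T}$ with $U_{s,t}\subset U_s$. Refinement is
transitive and does not increase $\rho$.

Starting from $\U_0=(A)$, we construct successive refinements $\U_n$. Given
$\U_{n-1}$, let $\gamma=1/(4n^2)$. Choose a refinement $\U=(U_s)_{s\in I}$ of
$\U_{n-1}$ for which $\rho_n:=\rho(\U)$ is so close to the infimum over all
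refinements that every refinement of $\U$ has $\rho>\rho_n-\gamma$. Let
$T=\{-1,1\}\times\{1,\dots,n\}$, and begin with $U_{s,t}=U_s$ for $t\in T$.
We shrink these sets once for each $\sigma\in\{-1,1\}^n$, as follows.

The current sets refine $\U$, so there is $x_\sigma\in B(\X)$ with
\[
\avg_{s,t}\,\osc(x_\sigma,U_{s,t})>2\rho_n-2\gamma .
\]
Let $M_s,m_s$ be the supremum and infimum of $x_\sigma$ on $U_s$, and let
$M_{s,t},m_{s,t}$ be those on $U_{s,t}$. Then
$2\rho_n-2\gamma<\avg_s(M_s-m_s)\leq2\rho_n$. So the nonnegative numbers
$(M_s-M_{s,t})+(m_{s,t}-m_s)$ have average less than $2\gamma$. As $|T|=2n$,
\[
\avg_s\,\bigl[(M_s-M_{s,t})+(m_{s,t'}-m_s)\bigr]<4n\gamma
\qquad(t,t'\in T).
\]
For $t=(\sigma_i,i)$, replace $U_{s,t}$ by its part where
$x_\sigma>M_{s,t}-\gamma$. For $t=(-\sigma_i,i)$, replace it by its part
where $x_\sigma<m_{s,t}+\gamma$. After this, for each $i$ and all choices of
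points $a_{s,\theta}\in U_{s,(\theta,i)}$,
\begin{equation}\label{e:split}
\sigma_i\avg_s\,(a_{s,1}-a_{s,-1})(x_\sigma)
\geq2\rho_n-(4n+4)\gamma\geq2\rho_n-2/n .
\end{equation}
Later shrinking preserves \eqref{e:split}. When every $\sigma$ has been
treated, shrink once more so that each $U_{s,t}$ has diameter less than $1/n$
and closure inside $U_s$. The resulting family is $\U_n$.

The index sets of the families $\U_n$ are initial products of one sequence of
finite sets. Let $\Omega$ be the product of the whole sequence, with the
product $\mu$ of the uniform measures. Each $\omega\in\Omega$ selects a
decreasing sequence of open sets, whose intersection is a single point
$\Phi(\omega)\in A$. The map $\Phi$ is continuous. Define
\[
(Jf)(x)=\int_\Omega f(\omega)\,\Phi(\omega)(x)\,d\mu(\omega).
\]
Let $(\theta_n,i_n)$ be the coordinate of $\omega$ in the set $T$ of stage
$n$, and put
\[
V_nf=\rho_n^{-1}J\bigl(\theta_n\cdot(f\circ i_n)\bigr).
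\]
The asserted inclusion holds because $\rho_n\geq1$. Also
$V_nf=\frac1n\sum_if(i)v_i^*$, where
\[
v_i^*(x)=\frac1{2\rho_n}\avg_{s\in I}
\Bigl(\mathbb E[\Phi(\cdot)(x)\mid s,(1,i)]
-\mathbb E[\Phi(\cdot)(x)\mid s,(-1,i)]\Bigr).
\]
Given $s$ and $t$, the point $\Phi(\omega)$ lies in $U_{s,t}\subset U_s$. So
$\|v_i^*\|\leq1$ by the definition of $\rho_n$, and
$\sigma_iv_i^*(x_\sigma)\geq1-1/n$ by \eqref{e:split}. These two facts give
the norm estimates.
\end{proof}

Until the end of the proof of Theorem~\ref{t:elle}, and except in
Lemma~\ref{l:exact}, $\X$, $J$ and $V_n$ are as in Proposition~\ref{p:L1},
and
\[
K=4J(B(L_2(\mu))).
\]
Concentration of measure, used in the manner of Milman, lets us move the
copies of $\ell_1^n$ away from given finite-dimensional spaces.

\begin{lemma}\label{l:move}
Let $\Sigma$ be a finite set, let $E\subset\X$ and $F\subset\X^*$ be
finite-dimensional, and let $\delta>0$. There is an operator
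$V\colon L_1(\Sigma)\to\X^*$ with $\|V\|\leq1$ and
$V(4B(L_2(\Sigma)))\subset K$ such that
\[
\|h+Vf\|\geq(1-\delta)\|f\|_1,\qquad|(Vf)(x)|\leq\delta\|f\|_1\|x\|
\]
for all $f\in L_1(\Sigma)$, $h\in F$ and $x\in E$.
\end{lemma}

\begin{proof}
Let $n=l|\Sigma|$ and identify $\{1,\dots,n\}$ with
$\Sigma\times\{1,\dots,l\}$. For a uniformly random $g\in\{-1,1\}^l$ put
$Vf=V_n(f\otimes g)$. The norm bound and the inclusion hold for every $g$.

Fix $f\in S(L_1(\Sigma))$, $h\in F$ and $x\in S(E)$. Changing one sign of $g$
changes $Vf$ by at most $2/l$ in norm. Expanding in martingale differences,
we see that $\|h+Vf\|$ and $(Vf)(x)$ have variance at most $1/l$. By
symmetry, the second has mean zero, and the first has mean
\[
\tfrac12\,\mathbb E\bigl(\|h+Vf\|+\|h-Vf\|\bigr)\geq\mathbb E\|Vf\|
\geq1-1/l .
\]
Take finite $\delta/3$-nets in $S(L_1(\Sigma))$, $2B(F)$ and $S(E)$. For
large $l$, Chebyshev's inequality gives one $g$ for which
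$\|h+Vf\|\geq1-\delta/3$ and $|(Vf)(x)|\leq\delta/3$ at all points of the
nets. The lemma follows, since the first inequality is trivial when
$\|h\|>2\|f\|_1$.
\end{proof}

The condition $\sum\e_n=\infty$ comes from the next lemma, in which the bound
on the sums does not grow with the length of the block.

\begin{lemma}\label{l:blocks}
Let $E\subset\X$ and $F\subset\X^*$ be finite-dimensional, let $N\geq1$ and
let $\delta>0$. There is an $(E,F)$-block $\bio{z_j}{z_j^*}_{j=1}^{2N}$ with
\[
\|z_j\|\leq1+\delta,\qquad\|z_j^*\|\leq1+\delta,\qquad d(z_j^*,K)\leq\delta
\]
and $\|\sum z_j\|\leq3$. There is another with $\|\sum z_j^*\|\leq3$ in place
of the last condition.
\end{lemma}

\begin{proof}
We first make two finite models. Let $\Sigma=\{0,1\}\times\{-1,1\}^{2N}$, and
let $r_1,\dots,r_{2N}$ be the coordinate functions on the cube. Write a
function on $\Sigma$ as a pair $(\phi,\psi)$ of functions on the cube, so
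that its integral is $\frac12(\mathbb E\phi+\mathbb E\psi)$. A model consists
of a finite set $I$, a contraction $R\colon\ell_1(I)\to L_\infty(\Sigma)$,
vectors $\alpha_1,\dots,\alpha_{2N}\in B(\ell_1(I))$ and functions
$f_1,\dots,f_{2N}$ on $\Sigma$ such that
\begin{equation}\label{e:model}
\|f_j\|_1\leq1,\qquad\|f_j\|_\infty\leq4,\qquad
\int f_i\,R\alpha_j=\delta_{ij}.
\end{equation}

For the first model let $I=\{0,\dots,N\}^2$, put $r_0=-1$, and define
$R\delta_{(a,b)}=(r_a,-r_b)$. For $0\leq a,b\leq N$ put
\[
\beta_a=\frac1{N+1}\sum_{b'=0}^N\delta_{(a,b')},\qquad
\beta_b'=-\frac1{N+1}\sum_{a'=0}^N\delta_{(a',b)}.
\]
With $w=\frac1{N+1}\sum_{a=0}^Nr_a$ we have $R\beta_a=(r_a,-w)$ and
$R\beta_b'=(-w,r_b)$. For $1\leq a\leq N$ let
\[
\alpha_a=\beta_a,\quad\alpha_{N+a}=\beta_a',\quad
f_a=(2(1+r_a),0),\quad f_{N+a}=(0,2(1+r_a)).
\]
For $1\leq a,b\leq N$ we have $\mathbb E(1+r_a)r_b=\delta_{ab}$ and
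$\mathbb E(1+r_a)w=0$, so \eqref{e:model} holds. The sum of all the $\beta_a$
and $\beta_b'$ is zero. Hence
$\|\sum\alpha_j\|=\|\beta_0+\beta_0'\|\leq2$.

For the second model let $I=\{1,\dots,2N\}$ and
$w=\frac1{2N}\sum_{j=1}^{2N}r_j$, and put
\[
\alpha_j=\delta_j,\qquad R\delta_j=(r_j,1),\qquad f_j=(2(r_j-w),1/N).
\]
Since $|r_j-w|=r_j(r_j-w)$ has mean $1-\frac1{2N}$, we have $\|f_j\|_1=1$.
Also $\int f_i\,R\alpha_j=(\delta_{ij}-\frac1{2N})+\frac1{2N}$. So
\eqref{e:model} holds, and $\|\sum f_j\|_1=\|(0,2)\|_1=1$.

Now take either model. For $k\geq2$, let $V$ be given by Lemma~\ref{l:move}
with $1/k$ in place of $\delta$. For each $i\in I$, the formula
\[
h+Vf\longmapsto\int f\,R\delta_i\qquad(h\in F,\ f\in L_1(\Sigma))
\]
defines a functional of norm at most $(1-1/k)^{-1}$ on a finite-dimensional
subspace of $\X^*$. By Helly's theorem it is evaluation at a vector of
$F^\top$ of norm at most $(1-1/k)^{-2}$. These vectors define an operator
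$U\colon\ell_1(I)\to F^\top$ with $\|U\|\leq(1-1/k)^{-2}$ and
$(Vf)(U\alpha)=\int f\,R\alpha$. Thus $\bio{U\alpha_j}{Vf_j}_{j=1}^{2N}$ is
biorthogonal, $Vf_j\in K\cap B(\X^*)$, and $Vf_j\to0$ on $E$ as $k\to\infty$.
Apply Lemma~\ref{l:corr} and take $k$ large.
\end{proof}

The indices with $\e_n=0$ require pairs that norm each other exactly. We find
them by the Borsuk--Ulam theorem, as in Day's construction~\cite{Day}, after
a continuous version of the Bishop--Phelps argument. The iteration below is
modelled on one from the theory of monotone operators; compare~\cite{MS}.

\begin{lemma}\label{l:exact}
Let $\X$ be any Banach space and let $\gamma>0$. Let $E\subset\X$ and
$F,H\subset\X^*$ be finite-dimensional subspaces with
$\dim H>\dim E+\dim F$. There are $z\in S(F^\top)$ and $z^*\in S(E^\perp)$
with $z^*(z)=1$ and $d(z^*,S(H))<\gamma$.
\end{lemma}

\begin{proof}
Give $\X\times\X^*$ the $\ell_2$-sum norm. For $p=(x,f)$ and $w=(u,g)$ put
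\[
\Delta(p)=\tfrac12\|p\|^2-f(x),\qquad
\Gamma_p(w)=\Delta(p+w)+\Delta(u,-g).
\]
Then $\Delta\geq0$, with equality only if $f(x)=\|x\|^2=\|f\|^2$. Let
$\phi(u)=\frac12\|x+u\|^2-f(x+u)$ and $\psi(u)=\frac12\|u\|^2$. The Fenchel
conjugate of $\phi$ is $\phi^*(g)=\frac12\|f+g\|^2-g(x)$, and so
\[
\Gamma_p(w)=\phi(u)+\psi(u)+\phi^*(g)+\psi^*(-g).
\]
Hence $\Gamma_p$ is convex, and $\inf\Gamma_p=0$ by Fenchel's duality
theorem. Convexity of the squared norm gives
\[
0\leq\Delta(p+w/2)\leq\tfrac12\Delta(p)+\tfrac12\Delta(p+w)+\tfrac14g(u).
\]
As $\frac12\|w\|^2=\Delta(u,-g)-g(u)$, it follows that
\begin{equation}\label{e:step}
\|w\|^2\leq4\Delta(p)+4\Gamma_p(w).
\end{equation}

Let $p$ be a continuous odd map from $S(H)$ to $\X\times\X^*$, and let
$\beta>0$. By convexity and a partition of unity, there is a continuous map
$w$ with $\Gamma_{p(h)}(w(h))<\beta$ for all $h\in S(H)$. Replacing it by
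$\frac12(w(h)-w(-h))$, we may take it to be odd.

Fix $0<\kappa<\min\{\gamma,1\}/10$. The same selection argument, applied to
the convex functions $\Delta(\cdot,h)$, gives a continuous odd map
$p_0(h)=(x(h),h)$ with $\Delta(p_0)<\kappa^2$. Given $p_k$ with
$\Delta(p_k)<4^{-k}\kappa^2$, choose a continuous odd $w_k$ with
$\Gamma_{p_k}(w_k)<4^{-k-1}\kappa^2$, and put $p_{k+1}=p_k+w_k$. Then
$\Delta(p_{k+1})<4^{-k-1}\kappa^2$, and
$\|w_k\|\leq\sqrt5\,2^{-k}\kappa$ by \eqref{e:step}. So $p_k$ converges
uniformly to a continuous odd map $h\mapsto(z(h),z^*(h))$, on whose range
$\Delta=0$, and $\|z^*(h)-h\|<5\kappa$. By the Borsuk--Ulam theorem, the odd
map
\[
S(H)\ni h\longmapsto(z(h)|_F,\,z^*(h)|_E)\in F^*\times E^*
\]
vanishes somewhere. Normalize the corresponding pair. Its functional is then
within $10\kappa$ of $h$.
\end{proof}

\begin{proof}[Proof of {\rm(a)} implies {\rm(b)} in Theorem~\ref{t:elle}]
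Enlarge $\Z$ so that it is closed and norms $\X$. We check the hypothesis of
Proposition~\ref{p:glue} with $\G=\X^*$, $M=1$ and
$\tau_n=\min\{\e_n,1\}/8$.

First, $K$ contains the unit spheres of subspaces of arbitrarily large
dimension. Indeed, if $n=2^d$, Khintchine's inequality gives
$\|f\|_2\leq\sqrt3\,\|f\|_1\leq4\|V_nf\|$ on the span of $d$ Rademacher
functions in $L_1^n$.

Given $E,F,m$ and $\gamma$, note that $\sum t_n=\infty$. Choose $m'$ so that
the set $I=\{n:m<n\leq m',\ t_n>0\}$ has even cardinality and
$\gamma\sum_{n\in I}t_n>3$. For the indices in $I$, take either block from
Lemma~\ref{l:blocks} with $\delta=\min_{n\in I}t_n$, and put $c_n=1$. Fill in
the remaining indices one at a time by Lemma~\ref{l:exact}, with $S(H)\subset
K$ and with $E$ and $F$ enlarged by the pairs already chosen. For these
indices put $c_n=0$. We obtain \eqref{e:size}, together with \eqref{e:vec} or
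\eqref{e:fun} according to the block used.

Proposition~\ref{p:glue} now gives a bounded fundamental system with
$\Z\subset[x_n^*]$, $d(x_n^*,K)\to0$ and
$\|x_n\|\,\|x_n^*\|\leq(1+2\tau_n)^2\leq1+\e_n$. It is total because $\Z$
norms $\X$, and it is $wc_0^*$-stable by Lemma~\ref{l:stable}.
\end{proof}

\begin{remark}
For systems that need not be fundamental or total,
\cite[Theorem~2]{DGJ} gives the bound $1+\e$ in every space $\X$ containing
$\ell_1$, separable or not. Here the bound can be $1$. Indeed, $\X^*$ contains
an isomorphic copy of $L_1$ \cite{P1,H}, and inside it a copy of $\ell_2$.
Apply Lemma~\ref{l:exact} repeatedly, with $\gamma=1/n$ and with mutually
orthogonal finite-dimensional subspaces $H_n$ of this copy of $\ell_2$. The
result is an infinite biorthogonal system in $S(\X)\times S(\X^*)$ with
weakly null functionals. It is stable by Lemma~\ref{l:stable}.
\end{remark}

It remains to treat spaces that do not contain $\ell_1$. The next lemma
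avoids the factor $2$ lost in \cite[Lemma~9]{DGJ}. It uses alternating sums,
in the spirit of Brunel and Sucheston~\cite{BS}.

\begin{lemma}\label{l:alt}
Let $\X$ be a Banach space, let $\G$ be a separable closed subspace of $\X^*$
failing the Schur property, and let $M>1$. There are a weakly null sequence
$\{u_k^*\}$ in $S(\G)$ and a sequence $\{u_k\}$ in $M\,B(\X)$ such that
$u_k^*(u_k)=1$ and $u_k\to0$ pointwise on $\G$.
\end{lemma}

\begin{proof}
Let $\{w_n\}$ be weakly null in $S(\G)$. For $A=\{n_1<\dots<n_p\}$ put
$w_A=\sum_{i=1}^p(-1)^iw_{n_i}$, and choose $x_A\in B(\X)$ with
$w_A(x_A)\geq\|w_A\|-1/n_1$. The ball $B(\G^*)$ is weak$^*$-compact and
metrizable. By Ramsey's theorem and diagonalization we may restrict the
indices to an infinite set on which, for each $p$,
\[
\|w_A\|\to L_p,\qquad x_A|_\G\to\xi_p\ \text{ weak}^*
\qquad(|A|=p,\ \min A\to\infty).
\]
Weak lower semicontinuity of the norm gives $1=L_1\leq L_2\leq\cdots$. It
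suffices to find a normalized weakly null $\{u_k^*\}$ in $\G$, and
$u_k\in B(\X)$ tending to zero on $\G$, with $\liminf u_k^*(u_k)>1/M$. For
then we discard finitely many terms and rescale. In both cases below,
$u_k=\frac12(x_{A_k}-x_{B_k})$, where $|A_k|=|B_k|=p$ and the minima of these
sets tend to infinity. So $u_k\to0$ on $\G$.

Suppose that $L_p\to\infty$, and fix $p$ with $1-1/L_p>1/M$. Take
$A_k=\{n_1,\dots,n_p\}$ and $B_k=\{n_2,\dots,n_{p+1}\}$, where
$k\leq n_1<\dots<n_{p+1}$. Then $\|w_{A_k}+w_{B_k}\|\leq2$, so
\[
w_{A_k}(u_k)\geq\tfrac12\bigl(w_{A_k}(x_{A_k})+w_{B_k}(x_{B_k})\bigr)-1
\longrightarrow L_p-1 .
\]
Let $u_k^*=w_{A_k}/\|w_{A_k}\|$.

Suppose that $\{L_p\}$ is bounded, and fix an odd $p$ with $L_p/L_{2p}>1/M$.
Choose $A_k$, and then choose $B_k$ so far to the right of $A_k$ that
\[
|w_{B_k}(x_{A_k})|<1/k,\qquad|w_{A_k}(x_{B_k})-\xi_p(w_{A_k})|<1/k .
\]
Since $\xi_p(w_{A_k})\to0$, we get $(w_{A_k}-w_{B_k})(u_k)\to L_p$. As $p$ is
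odd, $w_{A_k}-w_{B_k}=w_{A_k\cup B_k}$, whose norm tends to $L_{2p}$. Let
$u_k^*$ be its normalization.

In either case $\{u_k^*\}$ is weakly null, because $p$ is fixed.
\end{proof}

\begin{proof}[Proof of {\rm(a)} implies {\rm(b)} in Theorem~\ref{t:sch}]
If $\X$ contains $\ell_1$, apply Theorem~\ref{t:elle}. So assume that it does
not. Choose $0<\tau<1/8$ and $m_0$ with $\e_n\geq8\tau$ for $n>m_0$. By
Auerbach's lemma and the Hahn--Banach theorem, there is a biorthogonal system
$\bio{x_n}{x_n^*}_{n\leq m_0}$ in $S(\X)\times S(\X^*)$. Enlarge $\Z$ to a
separable closed subspace that norms $\X$, contains these functionals and
fails the Schur property. Put $\G=\Z$, $M=1+\tau$ and $\tau_n=\tau$. Take
$u_k$ and $u_k^*$ from Lemma~\ref{l:alt}, and let $K$ be the weakly compact
set $\{u_k^*:k\geq1\}\cup\{0\}$.

Given $E$, $F\subset\G$, $m$ and $\gamma$, put $t=\min\{\tau,\gamma\}$. Apply
Lemma~\ref{l:corr} repeatedly with $N=1$, each time enlarging $E$ and $F$ by
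the pair just found. This gives an infinite biorthogonal system
$\bio{z_n}{z_n^*}_{n>m}$ in $F^\top\times(\G\cap E^\perp)$ and an increasing
sequence $\{k_n\}$ with
\[
\|z_n-u_{k_n}\|\leq t/n,\qquad\|z_n^*-u_{k_n}^*\|\leq t/n .
\]
Each initial segment satisfies \eqref{e:size}. The bounded sequence $\{z_n\}$
is not equivalent to the unit vector basis of $\ell_1$, so some initial
segment satisfies \eqref{e:vec}. The sequence $\{z_n^*\}$ is weakly null, so
by Mazur's theorem some initial segment satisfies \eqref{e:fun}.

Proposition~\ref{p:glue} extends the first $m_0$ pairs to a bounded
fundamental system with $[x_n^*]=\Z$ and
\[
\|x_n\|\,\|x_n^*\|\leq(1+3\tau)(1+2\tau)\leq1+\e_n\qquad(n>m_0).
\]
Its functionals are weakly null by Lemma~\ref{l:stable}.
\end{proof}

\section{FUNCTIONALS NEAR A COPY OF $\ell_2$}\label{S:hilbert}

In \cite[Theorem~15]{DGJ} one is given a total subspace $\Z_1\subset\X^*$
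isomorphic to $L_1$ and a subspace $\Z_2\subset\Z_1$ isomorphic to $\ell_2$.
The conclusion is a $(1+\sqrt2+\e)$-bounded stable system whose functionals
lie in $\Z_1$ and near $\Z_2$. The case $\Z=\Z_1$ of the next theorem lowers
the bound to $\sqrt2+\e$.

\begin{theorem}\label{t:upper}
Let $\X$ be separable, and let $\Z_2\subset\Z$ be separable closed subspaces
of $\X^*$, with $\Z_2$ isomorphic to $\ell_2$. For all $\e,\eta>0$ there is a
$(\sqrt2+\e)$-bounded fundamental $wc_0^*$-biorthogonal system in
$S(\X)\times\X^*$ with
\[
[x_n^*]=\Z,\qquad\sup_nd(x_n^*,\Z_2)<\eta,\qquad d(x_n^*,\Z_2)\to0 .
\]
If $\Z_2$ lies in a subspace of $\X^*$ isomorphic to $L_1$, the system is
$wc_0^*$-stable.
\end{theorem}

The space $\ell_\infty$ contains pairs $\Z_2\subset\Z_1$ as above with $\Z_2$
arbitrarily close to $\ell_2$ in Banach--Mazur distance
\cite[Lemma~20 and the comment after it]{DGJ}. So the following result shows
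that $\sqrt2$ is optimal. It improves the lower bound $1.02$ of
\cite[Corollary~24]{DGJ}.

\begin{theorem}\label{t:lower}
Let $M,D\geq1$ and $MD<\sqrt2$. There is $\eta>0$ with the following
property. If $\Z_2\subset\ell_\infty$ is $D$-isomorphic to a Hilbert space,
then every $M$-bounded fundamental biorthogonal system in
$S(\ell_1)\times\ell_\infty$ satisfies $\sup_nd(x_n^*,\Z_2)\geq\eta$.
\end{theorem}

For the upper bound we need the following result of Dvoretzky and Milman;
see~\cite{P2} or \cite[Fact~16]{DGJ}.

\begin{fact}\label{f:dm}
Let $Y$ be an infinite-dimensional Banach space, $F\subset Y$ a
finite-dimensional subspace and $Y_0\subset Y$ a closed subspace of finite
codimension. For all $N$ and $\delta>0$, there is a subspace $H\subset Y_0$
that is $(1+\delta)$-isomorphic to $\ell_2^N$ and satisfies
$\|h\|\leq(1+\delta)\|f+h\|$ for $f\in F$ and $h\in H$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
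We check the hypothesis of Proposition~\ref{p:glue} with $\G=\Z$,
$K=B(\Z_2)$, $M=\sqrt2$ and $\tau_n=\tau$, a small positive constant. Let
$E$, $F$, $m$ and $\gamma$ be given, and put $t=\min\{\tau,\gamma\}$. Apply
Fact~\ref{f:dm} with $Y=\Z_2+F$ and $Y_0=\Z_2\cap E^\perp$. We get
$z_1^*,\dots,z_N^*\in\Z_2\cap E^\perp$ such that
\[
\Bigl\|\sum b_jz_j^*\Bigr\|\leq\|b\|_2\leq
(1+\delta)^2\Bigl\|f+\sum b_jz_j^*\Bigr\|\qquad(f\in F,\ b\in\ell_2^N).
\]
By Helly's theorem, for each $v\in\ell_2^N$ there is $x(v)\in F^\top$ with
$z_j^*(x(v))=v_j$ for all $j$ and $\|x(v)\|\leq(1+\delta)^3\|v\|_2$. For
$i<j$ put $u_{ij}=x(\delta_i-\delta_j)$ and $u_{ji}=-u_{ij}$. Put
$u=x(\delta_1+\dots+\delta_N)$ and
\[
z_i=\frac1N\Bigl(u+\sum_{j\neq i}u_{ij}\Bigr).
\]
Then $\bio{z_i}{z_i^*}_{i=1}^N$ is an $(E,F)$-block with $z_i^*\in K$ and
$\sum z_i=u$. Hence
\[
\|z_i\|\leq(1+\delta)^3(\sqrt2+N^{-1/2}),\quad
\Bigl\|\sum z_i\Bigr\|\leq(1+\delta)^3\sqrt N,\quad
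\Bigl\|\sum z_i^*\Bigr\|\leq\sqrt N .
\]
Take $\delta$ small and $N$ large, and shift the indices by $m$. Then
\eqref{e:size}, \eqref{e:vec} and \eqref{e:fun} all hold with $c_n=1$.

Apply Proposition~\ref{p:glue} with $\min\{\eta/3,1\}$ in place of $\eta$.
For small $\tau$, the system is $(\sqrt2+\e)$-bounded and
$\frac12\leq\|x_n\|\leq2$. Normalize the vectors, and apply
Lemma~\ref{l:stable} to the weakly compact set $2B(\Z_2)$.
\end{proof}

As in~\cite{DGJ}, the lower bound is proved by showing that $\{x_n\}$ would
have to be equivalent to the unit vector basis of $\ell_1$. The sharp
constant comes from the following estimate.

\begin{lemma}\label{l:l1}
Let $\Hi$ be a Hilbert space and $Q\colon\ell_1\to\Hi$ a contraction. Let
$x_n\in S(\ell_1)$ and $w_n\in\Hi$ satisfy $\|w_n\|\leq C$ and
$|\langle Qx_n,w_m\rangle-\delta_{nm}|\leq\eta$ for all $n,m$. If $\{a_n\}$
is finitely supported and $\sum|a_n|=1$, then
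\[
1-\tfrac32\eta\leq\frac C{\sqrt2}+\tfrac32C\,\Bigl\|\sum a_nx_n\Bigr\| .
\]
\end{lemma}

\begin{proof}
Discard the indices with $a_n=0$. By changing the signs of pairs $(x_n,w_n)$,
assume that $a_n>0$. Put $\sigma=\|\sum a_nx_n\|$. We match the positive and
negative mass that cancels in each coordinate $t$. Let
$p_n(t)=a_nx_n(t)^+$, $q_n(t)=a_nx_n(t)^-$, $p=\sum p_n$ and $q=\sum q_n$,
and put
\[
b_{nm}(t)=\frac{p_n(t)\,q_m(t)}{\max\{p(t),q(t)\}},\qquad
c_{nm}=\sum_t\bigl(b_{nm}(t)+b_{mn}(t)\bigr),
\]
where $0/0=0$. Then $\sum_mb_{nm}\leq p_n$ and $\sum_nb_{nm}\leq q_m$. The
matrix $(c_{nm})$ is symmetric and nonnegative, with $c_{nn}=0$ and
$\sum_mc_{nm}\leq a_n$. Also
\[
\sum_{n,m}c_{nm}=2\sum_t\min\{p(t),q(t)\}=1-\sigma,
\]
so the unmatched mass is $\sigma$. For any vectors $y_n\in\Hi$ we obtain
\begin{align}
\sum_na_n\langle Qx_n,y_n\rangle
&\leq\sum_{t,n,m}b_{nm}(t)\langle Q\delta_t,y_n-y_m\rangle
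+\sigma\max_n\|y_n\|\notag\\
&\leq\frac12\Bigl(\sum_{n,m}c_{nm}\|y_n-y_m\|^2\Bigr)^{1/2}
+\sigma\max_n\|y_n\| .\label{e:match}
\end{align}

Give the space of such sequences the inner product
$\langle y,y'\rangle_a=\sum a_n\langle y_n,y_n'\rangle$. The operator
$(Py)_n=a_n^{-1}\sum_mc_{nm}y_m$ is a self-adjoint contraction on it. Choose
$y=w+\frac12Pw$, where $w=(w_n)$. Since
\[
(1-\lambda)(1+\lambda/2)^2=1-\tfrac14\lambda^2(3+\lambda)\leq1
\qquad(-1\leq\lambda\leq1),
\]
the spectral theorem gives
\[
\sum_{n,m}c_{nm}\|y_n-y_m\|^2\leq2\langle y-Py,y\rangle_a
\leq2\langle w,w\rangle_a\leq2C^2 .
\]
Moreover $\|y_n\|\leq\frac32C$, and
$\langle Qx_n,y_n\rangle\geq1-\frac32\eta$ because $c_{nn}=0$. Substitute
these estimates in \eqref{e:match}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Define $c>0$ by $6c=1-MD/\sqrt2$, and fix an integer $N$ with
$\sqrt N>2D(1+1/c)$. Choose $0<\eta\leq1/N$ so small that $C=D(M+\eta)$
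satisfies
\[
1-\tfrac32\eta-C/\sqrt2\geq3c .
\]
In particular $C<\sqrt2$ and $\eta\leq\frac12$.

Suppose that a system as in the theorem has $d(x_n^*,\Z_2)<\eta$ for all $n$.
Let $T$ be an isomorphism from a Hilbert space $\Hi$ onto $\Z_2$ with
$\|w\|/D\leq\|Tw\|\leq\|w\|$. Define a contraction $Q\colon\ell_1\to\Hi$ by
$\langle Qx,w\rangle=(Tw)(x)$. Choose $w_n$ with $\|x_n^*-Tw_n\|<\eta$. Then
$\frac12\leq\|w_n\|\leq C$, and Lemma~\ref{l:l1} gives
\[
\Bigl\|\sum a_nx_n\Bigr\|\geq c\sum|a_n|
\]
for all finitely supported $\{a_n\}$. As the system is fundamental, it
follows that $\|\sum_{n\leq N}\theta_nx_n^*\|\leq1/c$ for all signs
$\theta_n$. By the parallelogram law, the signs can be chosen so that
$\|\sum_{n\leq N}\theta_nw_n\|\geq\sqrt N/2$. Therefore
\[
\frac{\sqrt N}{2D}\leq\Bigl\|\sum_{n\leq N}\theta_nTw_n\Bigr\|
\leq\frac1c+N\eta\leq\frac1c+1,
\]
contrary to the choice of $N$.
\end{proof}

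\end{document}
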